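\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathcal{D}}
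\newcommand{\N}{\mathcal{N}}
\newcommand{\GF}{C^{-\infty}}

\begin{document}

\title[A short proof of the Jacquet--Rallis theorem]
{A short proof of the Jacquet--Rallis theorem and of its archimedean analog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jacquet--Rallis and
Aizenbud--Gourevitch that $(GL_{n+k}(F),GL_n(F)\times GL_k(F))$ is a Gelfand
pair. It treats all local fields $F$ of characteristic $0$ together. Apart from
the Gelfand--Kazhdan method, it needs only linear algebra and basic properties
of distributions and of the Fourier transform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $F$ is a local field of characteristic zero and $GL_n\times GL_k$
is the block diagonal subgroup of $GL_{n+k}$. We give a new proof of the
uniqueness of linear periods.

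\begin{theorem*}[I]
Every irreducible admissible representation $(\pi,E)$ of $GL_{n+k}(F)$ satisfies
$$\dim \Hom_{GL_n(F)\times GL_k(F)}(E,\cc)\le 1.$$
\end{theorem*}

As usual, this follows from a symmetry of distributions (see subsection
\ref{GelPairs}).

\begin{theorem*}[II]
If a distribution on $GL_{n+k}(F)$ is fixed by left and right translations by
$GL_n(F)\times GL_k(F)$, then it is fixed by $g\mapsto g^{-1}$.
\end{theorem*}

No growth condition is imposed on the distribution.

Both theorems are due to Jacquet and Rallis \cite{JR} for non-archimedean $F$,
and to Aizenbud and Gourevitch \cite{AG1,AG2} in general. The proof in
\cite{AG1,AG2} rests on generalized Harish-Chandra descent, and so on Luna's
slice theorem. It lists the descendants of the pair, controls the closed orbits
by Galois cohomology, and needs the regularity of two other families of
symmetric pairs. It also uses a homogeneity theorem coming from the Weil
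representation, a comparison of Schwartz distributions with arbitrary ones, and
a trace inequality checked by cases on pairs of graded $sl_2$-modules.

Later work allows a character of the subgroup. Chen and Sun \cite{CS} treat
almost all characters for $n=k$, again by descent and graded $sl_2$-modules.
Li, Lu and Xiao \cite{LLX} treat all characters for non-archimedean $F$, by
combining the descent of \cite{AG2} with Kronecker's classification of pencils
and a Radon transform. Li and Xiao \cite{LX} do so for archimedean $F$, using
Gaussian test functions and the invariant theory of quivers. We do not consider
characters here.

Of all these ingredients we keep only the trace inequality, which we prove anew.
Three observations make this possible.
\begin{itemize}
\item Theorem II is about exchanging two involutions $a,b$. Where $a+b$ is
invertible, conjugation by $a+b$ performs the exchange. So one Fitting
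decomposition reduces the problem to nilpotent $a+b$, and no other symmetric
pair appears.
\item The trace inequality puts all degrees of homogeneity on the nilpotent cone
strictly on one side of the self-dual degree. The Fourier transform exchanges
the two sides, so the Weil representation is not needed. We apply the transform
only to a homogeneous distribution, which is automatically tempered.
\item The difference between the two sides of the trace inequality is a sum of
dimensions and squares.
\end{itemize}

\subsection*{Structure of the paper}
Subsection \ref{GelPairs} recalls why Theorem II gives Theorem I. Subsection
\ref{Restr} contains our one lemma on invariant generalized functions.
In subsection \ref{Pairs} we state Theorem II$'$, which contains both Theorem II
and its linear version. Section \ref{Proof} proves it.

\subsection*{Acknowledgements}
Several ideas are borrowed. The plan of descending to the nilpotent cone and
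then using the Fourier transform is that of \cite{JR,AG1}. The inequality in
Lemma \ref{Key} is equivalent to the key lemma of \cite{AG1}, itself modelled
on \cite[Lemma 3.1]{JR}; only the identity that proves it is offered as new.
Splittings like ours occur at semisimple points in \cite{JR,CS}. The
anticommuting coordinates of subsection \ref{Pairs} are classical in the theory
of two projections, see \cite{ASS}. Restriction to transversals is
Harish-Chandra's method; for its use on the nilpotent cone of a symmetric pair
see \cite{Sek}. Cutting off by an invariant function, and comparing the degree
of a distribution with that of its Fourier transform, are devices of Bernstein,
see \cite[Section 3]{AGS}.

\section{Preliminaries and notations}

\begin{itemize}
\item Manifolds, Lie groups and maps between them are $F$-analytic. A complex
valued function is \textbf{smooth} if it is $C^\infty$ ($F$ archimedean) or
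locally constant ($F$ non-archimedean).
\item $|t|$ is the factor by which $t\in F$ multiplies the Haar measure of $F$.
\item $\GF(Y)$ is the space of \textbf{generalized functions} on a manifold $Y$,
the dual of the space of smooth compactly supported densities (the continuous
dual, if $F$ is archimedean). On $GL_{n+k}(F)$ and on vector spaces, a Haar
measure identifies generalized functions with distributions.
\end{itemize}

We use the following standard facts.
\begin{enumerate}
\item[(A)] A submersion $q:P\to Y$ defines a pullback $q^*:\GF(Y)\to\GF(P)$,
dual to integration along the fibers. It is compatible with composition, and
$\supp q^*T=q^{-1}(\supp T)$.
\item[(B)] If $q$ is a principal bundle for a Lie group $K$, then $q^*$ is a
bijection onto the space of invariants $\GF(P)^K$. (Locally this is the
uniqueness of Haar measure.)
\item[(C)] A generalized function on $Y'\times Y''$ that kills all product
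densities is zero.
\item[(D)] A generalized function on a vector space with support in $\{0\}$ is
a multiple of the delta function if $F$ is non-archimedean, and a finite linear
combination of its derivatives if $F$ is archimedean.
\end{enumerate}

\subsection{Gelfand pairs}\label{GelPairs}
$ $\\
Admissible representations are smooth. For archimedean $F$ they are Fr\'echet
representations of moderate growth, and functionals on them are continuous. We
write $(\widetilde\pi,\widetilde E)$ for the contragredient. The
Gelfand--Kazhdan method consists of two general statements.

\begin{theorem}\label{GKmethod}
Let $(\pi,E)$ be an irreducible admissible representation of $G=GL_{n+k}(F)$.
\begin{enumerate}
\item[(i)] Let $H\subset G$ be a reductive subgroup, stable under an involutive
anti-automorphism $\tau$ of $G$. If $\tau$ fixes all $H\times H$-invariant
distributions on $G$, then
$\dim\Hom_H(E,\cc)\cdot\dim\Hom_H(\widetilde E,\cc)\le1$.
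\item[(ii)] $\widetilde\pi$ is isomorphic to $g\mapsto\pi({}^tg^{-1})$.
\end{enumerate}
\end{theorem}
See \cite{GK} and \cite[Lemma 4.2]{Pra} for non-archimedean $F$, and
\cite[Theorems 2.3.2 and 2.4.2]{AGS} for archimedean $F$.

\begin{corollary}
Theorem I follows from Theorem II.
\end{corollary}
\begin{proof}
Apply (i) with $H=GL_n(F)\times GL_k(F)$ and $\tau(g)=g^{-1}$. The two factors
are equal by (ii), since transposition preserves $H$.
\end{proof}

\subsection{Restriction to transversals}\label{Restr}
$ $\\
Let a Lie group $K$ act on a manifold $Y$.

\begin{definition}
A map $f:Z\to Y$ is \textbf{transversal} if for every $z\in Z$ the image of
$df_z$ and the subspace $\operatorname{Lie}(K)\cdot f(z)$ span the tangent space
of $Y$ at $f(z)$. Equivalently,
$$\mu:K\times Z\to Y,\qquad \mu(g,z):=g\cdot f(z)$$
is a submersion. In this case, for $T\in\GF(Y)^K$, the pullback $\mu^*T$ is
invariant under left translations by $K$. By (B) there is a unique
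$f^*T\in\GF(Z)$ with $\mu^*T=\pr^*(f^*T)$, where $\pr:K\times Z\to Z$ is the
projection.
\end{definition}

\begin{lemma}\label{Res}
Let $f:Z\to Y$ be transversal and let $T\in\GF(Y)^K$.
\begin{enumerate}
\item[(i)] $\supp f^*T=f^{-1}(\supp T)$.
\item[(ii)] Let $\tau$ be an automorphism of $Y$ commuting with $K$, and let
$\beta$ be an automorphism of $Z$. Suppose that
$\tau(f(z))=\gamma(z)\cdot f(\beta(z))$ for some analytic map $\gamma:Z\to K$.
Then $f^*(\tau^*T)=\beta^*(f^*T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from (A), as $\supp T$ is $K$-stable. For (ii), the
automorphism $\Phi(g,z):=(g\gamma(z),\beta(z))$ of $K\times Z$ satisfies
$\tau\circ\mu=\mu\circ\Phi$ and $\pr\circ\,\Phi=\beta\circ\pr$. Hence
$\mu^*\tau^*T=\Phi^*\pr^*f^*T=\pr^*\beta^*f^*T$.
\end{proof}

\subsection{Pairs of involutions}\label{Pairs}

\begin{definition}
For a finite dimensional $F$-vector space $V$ and $c\in\{0,1\}$ put
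$$Y_c(V):=\{(u,v)\in\End(V)^2 \mid uv+vu=0,\quad cu^2+v^2=1,\quad \tr v=0\}.$$
The group $GL(V)$ acts on $Y_c(V)$ by conjugation and commutes with
$\sigma(u,v):=(u,-v)$. Put
$$\D_c(V):=\{T\in\GF(Y_c(V))^{GL(V)}\mid\sigma^*T=-T\}.$$
\end{definition}

Let us explain why $Y_c(V)$ is a manifold. The set
$X:=\{a\in\End(V)\mid a^2=1\}$ is a finite union of conjugacy classes, which are
distinguished by the trace. So it is a closed submanifold of $\End(V)$. Its
tangent space at $a$ is $[\End(V),a]=\{\dot a\mid a\dot a+\dot aa=0\}$. The
substitution
\begin{equation}\label{ab}
a=u+v,\qquad b=u-v
\end{equation}
identifies $Y_1(V)$ with the open and closed subset $\{\tr a=\tr b\}$ of
$X\times X$, and turns $\sigma$ into $(a,b)\mapsto(b,a)$. The set $Y_0(V)$ is
the tangent bundle of $\{v\in X\mid\tr v=0\}$. In both cases $Y_c(V)$ is thus a
closed submanifold of $\End(V)^2$, and its tangent spaces are obtained by
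linearizing the two matrix equations.

\begin{theorem*}[II$'$]
$\D_0(V)=0$ and $\D_1(V)=0$ for every $V$.
\end{theorem*}

\begin{proposition}
Theorem II follows from Theorem II\/$'$.
\end{proposition}
\begin{proof}
Let $V=F^{n+k}$ and $G=GL(V)$. The group $H=GL_n(F)\times GL_k(F)$ is the
centralizer of $\operatorname{diag}(1_n,-1_k)$, so $G/H$ is one of the conjugacy
classes in $X$. Haar measure on $G$ is preserved by translations and by
inversion. So it suffices to show that if $\xi\in\GF(G)^{H\times H}$ changes
sign under inversion, then $\xi=0$.

Pull $\xi$ back to $G\times G$ by $(g_1,g_2)\mapsto g_1^{-1}g_2$. By (B) the
result descends to $G/H\times G/H$. There it is invariant under the diagonal
action of $G$, and changes sign when the factors are exchanged. By \eqref{ab},
its extension by zero belongs to $\D_1(V)=0$. Thus $\xi=0$ by (A).
\end{proof}

\section{Proof of Theorem II$'$}\label{Proof}

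We use induction on $\dim V$. If $V=0$ then $\sigma$ is the identity and the
claim is clear. From now on we assume that $V\ne0$ and that the theorem holds in
all smaller dimensions.

Subsection \ref{Desc} shows that only nilpotent $u$ matter. Subsection
\ref{Lin} reduces both cases to one problem on a vector space. Subsection
\ref{Cone} solves it using a key lemma, which is proved in subsection
\ref{KeyProof}.

\subsection{Descent}\label{Desc}

\begin{proposition}\label{Support}
Every $T\in\D_c(V)$ is supported on the set of $(u,v)$ with $u$ nilpotent.
\end{proposition}
\begin{proof}
Take $y_0=(u_0,v_0)\in Y_c(V)$ with $u_0$ not nilpotent. Let $V=V'\oplus V''$ be
the Fitting decomposition of $u_0$: the summands are the kernel and the image of
a high power of $u_0$. Then $u_0$ is nilpotent on $V'$ and invertible on
$V''\neq0$, and $v_0$ preserves both summands. On $V''$ the operator $u_0$
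conjugates $v_0$ to $-v_0$. So $v_0$ has trace zero on $V''$, and hence also on
$V'$. Thus $y_0$ is the direct sum of the components of a point
$z_0\in Y_c(V')\times Y_c(V'')$.

For $z=((u',v'),(u'',v''))$ in this product, let $r(z)$ be $\det u''$ times the
resultant of the characteristic polynomials of $(u')^2$ and $(u'')^2$. The open
set $Z:=\{r\ne0\}$ contains $z_0$. Define
$$f:Z\to Y_c(V),\qquad f(z):=(u'\oplus u'',\,v'\oplus v'').$$

\emph{Step 1. The map $f$ is transversal.}
Let $(\dot u,\dot v)$ be a tangent vector at $(u,v)=f(z)$. The two operators
$A\mapsto uA\pm Au$ preserve the spaces of block diagonal and of block
off-diagonal matrices. They are bijective on the second space, because $u'$ and
$\pm u''$ have no common eigenvalue. After subtracting a vector
$([A,u],[A,v])$, we may therefore assume that $\dot u$ is block diagonal. Then
$u\dot v+\dot vu=-(\dot uv+v\dot u)$ is block diagonal, and hence so is
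$\dot v$. The blocks of $(\dot u,\dot v)$ solve the linearized equations for
$V'$ and $V''$, so $(\dot u,\dot v)$ lies in the image of $df_z$.

\emph{Step 2. $S:=f^*T$ is $GL(V')$-invariant and changes sign under
$\beta:=\sigma\times\mathrm{id}$.}
Both claims are cases of Lemma \ref{Res}(ii). For the first, take
$\tau=\mathrm{id}$ and a constant $\gamma$. For the second, take $\tau=\sigma$
and note that
$$\sigma(f(z))=(1\oplus u'')\cdot f(\beta(z)),$$
since conjugation by $u''$ fixes $u''$ and negates $v''$.

\emph{Step 3. $S$ vanishes near $z_0$.}
Choose a smooth function $\phi$ on $F$ which is $0$ near $0$ and $1$ near
$r(z_0)$. Then $(\phi\circ r)S$ extends by zero to $Y_c(V')\times Y_c(V'')$. It
keeps the two properties in Step 2, because $GL(V')$ and $\beta$ preserve $r$.
Pairing it with any test density on $Y_c(V'')$ gives an element of $\D_c(V')$,
which is zero by induction. So $(\phi\circ r)S=0$ by (C).

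Lemma \ref{Res}(i) now gives $y_0\notin\supp T$.
\end{proof}

\subsection{Linearization}\label{Lin}

\begin{proposition}\label{OneToZero}
If $\D_0(V)=0$ then $\D_1(V)=0$.
\end{proposition}
\begin{proof}
On a small open neighborhood of $0$ in $\End(V)$ the series
$s(u):=\sum_{i\ge0}\binom{1/2}{i}(-u^2)^i$ defines an analytic function with
invertible values and $s(u)^2=1-u^2$. The same is then true on the union
$\Omega$ of the conjugates of this neighborhood, which contains all nilpotent
operators.

If $v$ anticommutes with $u\in\Omega$, then $v$ commutes with $s(u)$. Also
$\tr(vs(u))=\tr v$, since for $i\ge1$ we have
$\tr(vu^{2i})=\tr(uvu^{2i-1})=-\tr(vu^{2i})$. Hence $(u,v)\mapsto(u,vs(u))$ is
an isomorphism from the open subset $\{u\in\Omega\}$ of $Y_0(V)$ onto the open
subset $\{u\in\Omega\}$ of $Y_1(V)$. It commutes with $GL(V)$ and $\sigma$.

Let $T\in\D_1(V)$. By Proposition \ref{Support}, its pullback under this
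isomorphism is supported on $\{u\text{ nilpotent}\}$, which is closed in
$Y_0(V)$. So the pullback extends by zero to an element of $\D_0(V)=0$. Thus $T$
vanishes on an open set containing its support.
\end{proof}

It remains to show that $\D_0(V)=0$. We may assume that $\dim V$ is even, since
otherwise $Y_0(V)$ is empty.

\begin{notation}
Fix an involution $\eps\in\End(V)$ of trace zero, with eigenspaces $V_\pm$, and
an element $w\in GL(V)$ that exchanges $V_+$ and $V_-$. Put
$H:=GL(V_+)\times GL(V_-)$. Write $\g:=\End(V)=\h\oplus\p$, where $\h$ commutes
with $\eps$ and $\p$ anticommutes with it. Let $\N\subset\p$ be the set of
nilpotent elements, and put
$$\D:=\{T\in\GF(\p)^H\mid \Ad(w)^*T=-T\}.$$
\end{notation}

\begin{lemma}\label{Frob}
$\D_0(V)\cong\D$, and every element of $\D$ is supported on $\N$.
\end{lemma}
\begin{proof}
Define $f:\p\to Y_0(V)$ by $f(x):=(x,\eps)$. The map
$GL(V)\times\p\to Y_0(V)$, $(g,x)\mapsto g\cdot f(x)$, is a principal
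$H$-bundle. By (B), both $\GF(Y_0(V))^{GL(V)}$ and $\GF(\p)^H$ are identified
with $\GF(GL(V)\times\p)^{GL(V)\times H}$. So $f^*$ is a bijection between them.
Since $\sigma(f(x))=w^{-1}\cdot f(\Ad(w)x)$, Lemma \ref{Res}(ii) shows that
$f^*$ maps $\D_0(V)$ onto $\D$. The claim on supports follows from Proposition
\ref{Support} and Lemma \ref{Res}(i).
\end{proof}

\subsection{The nilpotent cone}\label{Cone}
$ $\\
Every $x\in\N$ has a Jordan basis made of eigenvectors of $\eps$, because all
the complements in the usual construction can be taken $\eps$-stable. The
$H$-orbit of $x$ is determined by the number of Jordan chains of each length
ending in $V_+$ and in $V_-$, or equivalently by the ranks of the maps
$x^i|_{V_\pm}$. So $\N$ consists of finitely many orbits. Each is locally
closed, and hence is a submanifold with tangent space $[\h,x]$ at $x$. Every
nonempty $H$-stable subset of $\N$ contains an orbit that is open in it: by
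semicontinuity of rank, any orbit maximizing the sum of these ranks will do.

\begin{notation}
Given $x\in\N$ and such a basis, define $d\in\h$ by letting it act on each chain
$e,xe,\dots,x^{l}e$ with eigenvalues $-l,-l+2,\dots,l$. Write $V(j)$ for the
$j$-eigenspace of $d$. For an $\ad(d)$-stable subspace $W\subset\g$, write
$W(j)$ for the $j$-eigenspace of $\ad(d)$ in $W$. We have $[d,x]=2x$, so we can
choose an $\ad(d)$-stable subspace $L$ with
$$\p=[\h,x]\oplus L.$$
\end{notation}

\begin{lemma}[Key lemma]\label{Key}
We have $L(j)=0$ for $j\ge1$, and
$$\nu:=\sum_j(2-j)\dim L(j)>\dim\p.$$
\end{lemma}

We first finish the proof of the theorem. Fix $t\in F$ with $|t|>1$, taking
$t=2$ if $F$ is archimedean. Let $R$ be the operator on $\GF(\p)$ of pullback
under $y\mapsto t^2y$, and put $\kappa:=|t|^{-\dim\p}$.

\begin{proposition}\label{Degrees}
Let $T\in\GF(\p)^H$ be supported on $\N$. Then $P(R)T=0$ for some monic
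polynomial $P$ all of whose roots lie in the real interval $(0,\kappa)$.
\end{proposition}
\begin{proof}
We use induction on the number of orbits in $\supp T$. For $T=0$ take $P=1$.
Otherwise choose $x\in\supp T$ whose orbit $O$ is open in $\supp T$, and take
$d$ and $L$ as above. Let $t^d\in H$ act on $V(j)$ by $t^j$, and let
$\rho\in GL(L)$ act on $L(j)$ by $t^{2-j}$. The map $f:L\to\p$, $f(z):=x+z$,
satisfies
\begin{equation}\label{scale}
t^2f(z)=\Ad(t^d)f(\rho z).
\end{equation}
The set of points at which $f$ is transversal to the action of $H$ is open and
contains $0$. It is $\rho$-stable by \eqref{scale}. Since $\rho^{-1}$ contracts
$L$ to $0$ by the key lemma, $f$ is transversal everywhere.

The tangent spaces of $x+L$ and $O$ at $x$ are complementary, so $0$ is isolated
in $f^{-1}(O)$. Hence it is isolated in $\supp f^*T$, and near $0$ the
generalized function $f^*T$ has the form described in (D). Now $\rho^*$
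multiplies the delta function by $|\det\rho|^{-1}=|t|^{-\nu}$, which is less
than $\kappa$ by the key lemma. For archimedean $F$, use real coordinates
adapted to the spaces $L(j)$. Each differentiation along $L(j)$ multiplies the
eigenvalue by a further factor $2^{j-2}<1$. So there is a monic polynomial $P_1$
with roots in $(0,\kappa)$ such that $P_1(\rho^*)f^*T$ vanishes near $0$.

By \eqref{scale} and Lemma \ref{Res}(ii), $f^*(P_1(R)T)=P_1(\rho^*)f^*T$. So the
support of $P_1(R)T$ misses $x$, and therefore misses $O$. It is contained in
$\supp T$, because multiplication by $t^2$ preserves every nilpotent orbit (put
$z=0$ in \eqref{scale}). The induction hypothesis thus applies to $P_1(R)T$.
\end{proof}

\begin{proof}[End of the proof of Theorem II\/$'$]
By Proposition \ref{OneToZero} and Lemma \ref{Frob}, we have to show that
$\D=0$. Suppose not. The operator $R$ preserves $\D$. By Lemma \ref{Frob} and
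Proposition \ref{Degrees}, it has an eigenvector in $\D$, and all its
eigenvalues on $\D$ lie in $(0,\kappa)$. Let $RT=\alpha T$ with $0\ne T\in\D$.

If $F$ is archimedean, then $T$ is tempered. Indeed, take
$\chi\in C_c^\infty(\p)$ equal to $1$ near $0$, and put
$\eta(y):=\chi(y)-\chi(4y)$. Then $1=\chi(y)+\sum_{i\ge1}\eta(4^{-i}y)$, so for
a test function $\varphi$
$$\langle T,\varphi\rangle=\langle T,\chi\varphi\rangle+
\sum_{i\ge1}(\alpha\kappa^{-2})^i\,\langle T,\eta(y)\varphi(4^iy)\rangle .$$
The support of $\eta$ is compact and avoids $0$. Hence, for every $N$, each
derivative of $\eta(y)\varphi(4^iy)$ is bounded by $4^{-Ni}$ times a Schwartz
seminorm of $\varphi$. So the right hand side is continuous in the Schwartz
topology.

Thus, for any $F$, we can form the Fourier transform $\widehat T\ne0$ with
respect to a nontrivial additive character of $F$ and the nondegenerate form
$\tr(xy)$ on $\p$. This form is preserved by $H$ and $w$, so $\widehat T\in\D$.
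A change of variables gives $\widehat{RT}=\kappa^2R^{-1}\widehat T$. Therefore
$\widehat T$ is an eigenvector of $R$ with eigenvalue
$\kappa^2/\alpha>\kappa$, a contradiction.
\end{proof}

\subsection{Proof of the key lemma}\label{KeyProof}
$ $\\
Put $p_j:=\dim\p(j)$ and $h_j:=\dim\h(j)$. The trace form shows that
$p_j=p_{-j}$ and $h_j=h_{-j}$. On each Jordan chain, $x$ and $d$ act as the
raising and weight operators of an irreducible representation of $sl_2$. So $V$
and $\g$ are $sl_2$-modules, and $\ad(x):\g(j-2)\to\g(j)$ is surjective for
$j\ge1$ and injective for $j\le1$. As $\ad(x)$ maps $\h$ to $\p$ and $\p$ to
$\h$, we get, for $j\geq 1$,
$$L(j)=0\qquad\text{and}\qquad\dim L(2-j)=p_{2-j}-h_{-j}=p_{j-2}-h_j.$$
Hence
$$\nu=\sum_{j\ge1}j\,(p_{j-2}-p_j)-\sum_{j\ge1}j\,(h_j-p_j).$$
The first sum telescopes to $p_{-1}+2\sum_{j\ge0}p_j=\dim\p+p_0+p_1$.

For the second sum, put $m_i:=\tr(\eps|_{V(i)})$ and $M_l:=\sum_{i\le l}m_i$.
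The number $h_j-p_j$ is the trace of $\Ad(\eps)$ on
$\g(j)=\bigoplus_i\Hom(V(i),V(i+j))$, so it equals $\sum_im_im_{i+j}$. Since
$\sum_im_i=\tr\eps=0$,
$$\sum_{j\ge1}j\,(h_j-p_j)=\sum_{i<i'}(i'-i)\,m_im_{i'}
=\sum_{l\in\Z}\Big(\sum_{i\le l}m_i\Big)\Big(\sum_{i'>l}m_{i'}\Big)
=-\sum_{l\in\Z}M_l^2.$$
Altogether,
$$\nu-\dim\p=p_0+p_1+\sum_{l\in\Z}M_l^2 .$$
This is positive if some $M_l$ is nonzero. Otherwise all $m_i$ vanish. Then
$\eps$ has both eigenvalues on any nonzero $V(i)$, and so $p_0>0$. \qed

\end{document}
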